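\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title[Inner Parallel Bodies and Matheron's Conjecture]{Volumes of inner parallel bodies and Matheron's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a convex body $E$ is a Minkowski summand of a convex body $K$, then the volumes of the inner parallel bodies $K\sim tE$, $0\leq t\leq 1$, are given by the alternating Steiner polynomial. Matheron conjectured the converse in 1978 and proved it in the plane. We show that the conjecture is false in every dimension $n\geq 3$, for every $E$ other than a point or a segment. When $E$ has interior points, our bodies also satisfy the alternating Steiner formulas for the quermassintegrals $W_{1},\dots ,W_{n-2}$. When $E$ is the Euclidean ball, we construct further counterexamples that are smooth, positively curved, and arbitrarily close to the ball in the $C^{\infty }$ topology.
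\end{abstract}

\maketitle

\section{Introduction}

Let $K$ and $E$ be convex bodies in $\R^{n}$, that is, nonempty compact convex sets. We assume that both have interior points, and we call $E$ the \textit{gauge body}. The Euclidean unit ball is denoted by $B$. The relative quermassintegrals of $K$ are the mixed volumes $W_{i}(K;E)=V(K[n-i],E[i])$, so that $W_{0}(K;E)$ is the volume $V(K)$. The classical formulas of Steiner and Minkowski (see \cite[Chapters 4 and 5]{Sch}) state that for $t\geq 0$,
\begin{equation}
W_{i}(K+tE;E)=\sum_{j=0}^{n-i}\binom{n-i}{j}W_{i+j}(K;E)\,t^{j}.  \label{steiner}
\end{equation}
The family $K+tE$ is continued inward by the \textit{inner parallel bodies}, or erosions,
\begin{equation*}
K\sim tE=\{x\in \R^{n}\,|\,x+tE\subset K\},\qquad 0\leq t\leq r(K;E),
\end{equation*}
where the inradius $r(K;E)$ is the largest $t$ for which this set is nonempty. Suppose that $E$ is a \textit{summand} of $K$, meaning that $K=L+E$ for some convex body $L$. For $E=B$ this says that a unit ball rolls freely inside $K$. Then $K\sim tE=L+(1-t)E$, and (\ref{steiner}) persists for negative values of the parameter:
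\begin{equation}
W_{i}(K\sim tE;E)=P_{i}(t):=\sum_{j=0}^{n-i}\binom{n-i}{j}W_{i+j}(K;E)\,(-t)^{j}\quad \text{for }0\leq t\leq 1.  \label{alt}
\end{equation}
The polynomial $P_{0}$ is called the \textit{alternating Steiner polynomial}. In \cite{Ma}, Matheron proved that the identities (\ref{alt}), taken together for all $i$, imply that $E$ is a summand of $K$. He conjectured that the identity for the volume is already sufficient, and he proved this for $n=2$.

\begin{conjecture}[Matheron]
\label{conj} Suppose that $K$ contains a translate of $E$ and that $V(K\sim tE)=P_{0}(t)$ for $0\leq t\leq 1$. Then $E$ is a summand of $K$.
\end{conjecture}

Inner parallel bodies have long been a tool in the study of geometric inequalities (see \cite{Bol}, \cite{Ha}, \cite{Sa}, \cite{Sch}), although their volume obeys no general formula. It is piecewise polynomial for polytopes \cite{KR}. Estimates and differentiability properties of their quermassintegrals may be found in \cite{HS2}, \cite{HS3}, \cite{La}. The work closest to ours is that of Hern\'{a}ndez Cifre and Saor\'{\i}n \cite{HS1}. Matheron had also proposed the inequality $V(K\sim tE)\geq P_{0}(t)$, with Conjecture~\ref{conj} as its case of equality, and it is shown in \cite{HS1} that this inequality is false. That result does not decide whether equality characterizes summands. The characterization is known under additional hypotheses (see \cite{HS1}, \cite{SY}), but to our knowledge Conjecture~\ref{conj} has remained open for every $n\geq 3$.

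Similar questions have been studied without convexity. Scholtes \cite{Sc} characterized the closed sets whose boundaries have positive reach by the validity of alternating Steiner formulas for their inner and outer parallel sets. Heveling, Hug, and Last \cite{HHL} proved that a compact planar set whose outer parallel volume is a polynomial must be convex, and that this fails in higher dimensions.

In this paper, we determine exactly the gauge bodies for which Conjecture~\ref{conj} is true. We allow $E$ to be lower-dimensional in the final statement, Theorem~\ref{classification}: \textit{the conjecture holds for $E\subset \R^{n}$ if and only if $n\leq 2$ or $\dim E\leq 1$}. The counterexamples come from a cancellation. In Section~\ref{setup}, we write the \textit{defect}
\begin{equation*}
D_{i}(t)=W_{i}(K\sim tE;E)-P_{i}(t)
\end{equation*}
as an integral over the set of directions in which $(K\sim tE)+tE$ falls short of $K$. For $E=B$ these directions are normals at singular points of $K\sim tB$. In the plane there is only one kind of singular point, and the defect has a sign. In higher dimensions, singular strata of adjacent dimensions can contribute with opposite signs, and we make their contributions cancel for all $t$ simultaneously.

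In Section~\ref{hulls}, we carry this out for an arbitrary $E$ with interior points, taking $K$ to be the convex hull of a point and two translates of $E$. The identities (\ref{alt}) then hold for all $i\leq n-2$ and for all $t$ up to the inradius, and yet no positive multiple of $E$ is a summand of $K$ (Theorem~\ref{main}). As a consequence, for $E=B$ we find precisely which of the identities in Matheron's theorem are needed (Corollary~\ref{subsets}).

These bodies have a vertex, and one might hope to rescue the conjecture by assuming that $K$ is smooth. In Section~\ref{invariant}, we compute the defect of bodies invariant under $O(n-2)\times O(2)$ by passing to the orbit space, weighted by the volume of the orbits. In Section~\ref{smooth}, we solve the resulting integral equation and obtain smooth counterexamples arbitrarily close to the ball (Theorem~\ref{smooththm}). Section~\ref{examples} contains two explicit examples in $\R^{3}$, and Section~\ref{lower} treats gauge bodies without interior points.

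\section{Inner Parallel Bodies and Mixed Area Measures}

\label{setup}We begin by recalling some facts about mixed volumes from \cite[Chapter 5]{Sch}, and from them we derive a formula for the defect. Let $h_{K}(u)=\max_{x\in K}\langle x,u\rangle $ be the support function of $K$. The mixed volume $V$ and the mixed area measure $S$ are symmetric and Minkowski linear in each argument. They therefore extend multilinearly to differences of support functions, and
\begin{equation}
V(f_{1},\dots ,f_{n})=\frac{1}{n}\int_{S^{n-1}}f_{1}\,dS(f_{2},\dots ,f_{n}).  \label{mixed}
\end{equation}
In such expressions we identify a body with its support function, and $f[j]$ means that $f$ is repeated $j$ times. The following locality property is standard.

\begin{lemma}
\label{local} If $\Omega \subset S^{n-1}$ is open, then the restriction of $S(f_{2},\dots ,f_{n})$ to $\Omega $ depends only on the restrictions of $f_{2},\dots ,f_{n}$ to $\Omega $.
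\end{lemma}

\begin{proof}
If a convex body $M$ has interior points, then $S(M[n-1])$ assigns to a Borel set $\omega $ the $(n-1)$-dimensional measure of the union of the faces of $M$ with outer normals in $\omega $. The face with normal $u$ is the subdifferential of $h_{M}$ at $u$, which is determined by $h_{M}$ near $u$. Apply this to $M=B+\sum \lambda _{j}K_{j}$ and compare the coefficients of $\lambda _{2}\cdots \lambda _{n}$. This proves the lemma for support functions. The general case follows by changing one argument at a time, because $h_{K_{1}}-h_{K_{2}}=h_{K_{3}}-h_{K_{4}}$ on $\Omega $ means that $h_{K_{1}+K_{4}}=h_{K_{2}+K_{3}}$ on $\Omega $.
\end{proof}

For $0\leq t\leq r(K;E)$, let
\begin{equation*}
f_{t}=h_{K}-t\,h_{E},\qquad g_{t}=h_{K\sim tE}.
\end{equation*}
By the definition of the inner parallel body,
\begin{equation}
x\in K\sim tE\iff \langle x,u\rangle \leq f_{t}(u)\text{ for all }u\in \R^{n}.  \label{member}
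\end{equation}
In particular, $g_{t}\leq f_{t}$. Let $\Omega _{t}$ be the open subset of $S^{n-1}$ on which $g_{t}<f_{t}$. The body $tE$ is a summand of $K$ exactly when $(K\sim tE)+tE=K$, that is, exactly when $\Omega _{t}$ is empty.

By multilinearity, $P_{i}(t)=V(f_{t}[n-i],E[i])$. Hence
\begin{eqnarray*}
D_{i}(t) &=&V(g_{t}[n-i],E[i])-V(f_{t}[n-i],E[i]) \\
&=&-\sum_{j=0}^{n-i-1}V\left( f_{t}-g_{t},\,g_{t}[j],\,f_{t}[n-i-1-j],\,E[i]\right) .
\end{eqnarray*}
Applying (\ref{mixed}) to each term gives the formula we need.

\begin{proposition}
\label{defect} For $0\leq i\leq n-1$ and $0\leq t\leq r(K;E)$,
\begin{equation*}
D_{i}(t)=-\frac{1}{n}\sum_{j=0}^{n-i-1}\int_{\Omega _{t}}(f_{t}-g_{t})\,dS\left( g_{t}[j],\,f_{t}[n-i-1-j],\,E[i]\right) .
\end{equation*}
The right side depends only on the restrictions of $f_{t}$, $g_{t}$, and $h_{E}$ to $\Omega _{t}$.
\end{proposition}

Since $S(B[n-1])$ is the spherical Lebesgue measure, the case $i=n-1$ reduces to a familiar fact about the mean width.

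\begin{corollary}
\label{width} If $E=B$, then $D_{n-1}(t)\leq 0$, with equality if and only if $tB$ is a summand of $K$.
\end{corollary}

\section{Formulas for the Defect in Special Cases}

\label{special}We now compute the defect for two families of bodies, and in each family we find members for which it vanishes. Throughout this section, $n\geq 3$.

\subsection{Convex Hulls of a Point and Two Translates}

\label{hulls}After a translation, we may assume that the origin is an interior point of $E$. Fix a unit vector $e$, and let a prime denote orthogonal projection onto $e^{\perp }$. Choose $q\in e^{\perp }$ so that $0\notin q+E^{\prime }$. For $\ell \geq 0$, define
\begin{equation}
L=q+\left[ -\tfrac{\ell }{2},\tfrac{\ell }{2}\right] e,\qquad A=L+E,\qquad K=\conv\left( A\cup \{0\}\right) .  \label{body}
\end{equation}
Then $A$ is the convex hull of two translates of $E$, and $h_{K}=\max (h_{A},0)$. Since $0\notin A$, the set
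\begin{equation*}
\Omega =\{u\in S^{n-1}\,|\,h_{A}(u)<0\}
\end{equation*}
is nonempty. For $\ell =0$, $K$ is a cap body of $q+E$, and it is classical that its inner parallel bodies are homothetic to $K$ (see \cite[Section 3.1]{Sch}). The next lemma extends this fact. It is the step that requires $n\geq 3$.

\begin{lemma}
\label{erosion} For $0\leq t\leq 1$, we have $K\sim tE=tL+(1-t)K$.
\end{lemma}

\begin{proof}
Let $Q=tL+(1-t)K$. Since $Q+tE=tA+(1-t)K\subset K$, we have $Q\subset K\sim tE$. Conversely, let $x\in K\sim tE$ and $u\in \R^{n}$. We must show that $\langle x,u\rangle \leq h_{Q}(u)$. If $h_{A}(u)\geq 0$, then $h_{K}(u)=h_{L}(u)+h_{E}(u)$. Thus $f_{t}(u)=h_{Q}(u)$, and (\ref{member}) applies.

Suppose that $h_{A}(u)<0$, so that $h_{Q}(u)=t\,h_{L}(u)$. As $n\geq 3$, there is a unit vector $\nu $ orthogonal to $e$ and $q$. The function $h_{L}(u+s\nu )$ is independent of $s$, while $h_{E}(u+s\nu )\rightarrow \infty $ as $s\rightarrow \pm \infty $. Hence there are numbers $s_{-}<0<s_{+}$ with $h_{A}(u+s_{\pm }\nu )=0$. By the first case,
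\begin{equation*}
\langle x,u+s_{\pm }\nu \rangle \leq h_{Q}(u+s_{\pm }\nu )=t\,h_{L}(u).
\end{equation*}
A convex combination of these two inequalities gives $\langle x,u\rangle \leq t\,h_{L}(u)$.
\end{proof}

In particular, $K\sim E=L$ is nonempty and has no interior points, so $r(K;E)=1$. Let
\begin{equation*}
\phi (u)=h_{K}(u)-h_{A}(u)=\left( -\langle q,u\rangle -\tfrac{\ell }{2}\left\vert \langle e,u\rangle \right\vert -h_{E}(u)\right) _{+},
\end{equation*}
where the subscript denotes the positive part. By Lemma~\ref{erosion}, $f_{t}-g_{t}=t\phi $. Thus $\Omega _{t}=\Omega \neq \emptyset $ for $0<t\leq 1$, and no positive multiple of $E$ is a summand of $K$.

On $\Omega $ we have $h_{K}=0$, so that $f_{t}=-t\,h_{E}$ and $g_{t}=t\,h_{L}$ there. Proposition~\ref{defect} therefore gives
\begin{equation*}
D_{i}(t)=(-t)^{n-i}\sum_{j=0}^{n-i-1}(-1)^{j}a_{j},\qquad a_{j}=V\left( \phi ,L[j],E[n-1-j]\right) .
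\end{equation*}
A mixed volume in which the same segment occurs twice is zero \cite[Theorem 5.1.8]{Sch}, so $a_{j}=0$ for $j\geq 2$. We obtain, for $0\leq t\leq 1$,
\begin{equation}
D_{i}(t)=(-t)^{n-i}(a_{0}-a_{1})\quad \text{if }i\leq n-2,\qquad D_{n-1}(t)=-t\,a_{0}.  \label{twoterms}
\end{equation}

It remains to see how $a_{0}$ and $a_{1}$ depend on $\ell $. The formula
\begin{equation}
a_{0}=\frac{1}{n}\int_{S^{n-1}}\phi \,dS(E[n-1])  \label{a0}
\end{equation}
shows that $a_{0}$ is a continuous, nonincreasing function of $\ell $. When $\ell =0$, the body $K$ properly contains the translate $A$ of $E$. Minkowski's inequality $V(K,E[n-1])^{n}\geq V(K)V(E)^{n-1}$ then implies that
\begin{equation*}
a_{0}=V(K,E[n-1])-V(E)>0.
\end{equation*}

Next, let $V^{\prime }$ denote volume and mixed volume in $e^{\perp }$. The projection formula $nV(K_{1},\dots ,K_{n-1},L)=\ell \,V^{\prime }(K_{1}^{\prime },\dots ,K_{n-1}^{\prime })$ (see \cite[Section 5.3]{Sch}) yields
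\begin{equation}
a_{1}=\frac{\ell }{n}\left( V^{\prime }(K^{\prime },E^{\prime }[n-2])-V^{\prime }(E^{\prime })\right) .  \label{a1}
\end{equation}
The body $K^{\prime }=\conv((q+E^{\prime })\cup \{0\})$ does not depend on $\ell $ and properly contains $q+E^{\prime }$. By Minkowski's inequality in $e^{\perp }$, $a_{1}$ is a positive constant times $\ell $. Therefore, there is exactly one $\ell >0$ for which $a_{0}=a_{1}$. In view of (\ref{twoterms}), this proves the following theorem.

\begin{theorem}
\label{main} Let $n\geq 3$, and let $E\subset \R^{n}$ be any convex body with interior points. There is a convex body $K$, the convex hull of a point and two translates of $E$, such that $r(K;E)=1$ and
\begin{equation*}
W_{i}(K\sim tE;E)=\sum_{j=0}^{n-i}\binom{n-i}{j}W_{i+j}(K;E)\,(-t)^{j}
\end{equation*}
for all $0\leq t\leq 1$ and all $i=0,\dots ,n-2$, while $tE$ is not a summand of $K$ for any $t>0$. In particular, Conjecture~\ref{conj} is false for $E$.
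\end{theorem}

Together with Corollary~\ref{width}, the theorem shows which identities are needed in the Euclidean case.

\begin{corollary}
\label{subsets} Let $n\geq 3$, $E=B$, and $\mathcal{I}\subset \{0,\dots ,n-1\}$. Among convex bodies containing a unit ball, the identities (\ref{alt}) for $i\in \mathcal{I}$ characterize those having $B$ as a summand if and only if $n-1\in \mathcal{I}$.
\end{corollary}

\begin{remark}
The volume defect in (\ref{twoterms}) changes sign as $\ell $ passes through the critical value. Thus the failure of Matheron's inequality, discovered in \cite{HS1}, occurs for every $n\geq 3$ and every $E$ with interior points.
\end{remark}

\subsection{Bodies with Rotational Symmetry}

\label{invariant}From now until the end of Section~\ref{special}, $E=B$. Let $G=O(n-2)\times O(2)$ act on $\R^{n}=\R^{n-2}\times \R^{2}$. The orbit space is the closed first quadrant, with quotient map $p(\xi ,\eta )=(|\xi |,|\eta |)$. The orbit over an interior point $(x,y)$ has volume $\omega \,\psi (x,y)$, where $\omega >0$ depends only on $n$ and
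\begin{equation*}
\psi (x,y)=x^{k}y,\qquad k=n-3.
\end{equation*}
We regard $\psi $ as a polynomial on all of $\R^{2}$.

Let $C\subset \R^{2}$ be a convex body with interior points that is symmetric in both axes. Then $M=p^{-1}(C)$ is a $G$-invariant convex body, and $h_{M}=h_{C}\circ p$. The map $p$ sends each ball onto the part in the quadrant of a disk of the same radius. It follows that
\begin{equation*}
M+sB=p^{-1}(C+sB^{2}),\qquad M\sim sB=p^{-1}(C\sim sB^{2}),
\end{equation*}
where $B^{2}$ is the unit disk. The surface area of $M$ is the integral of $\omega \psi $, with respect to arc length, over the part of $\partial C$ in the quadrant.

Let $\nu (\theta )=(\cos \theta ,\sin \theta )$, and suppose that $H(\theta )=h_{C}(\nu (\theta ))$ is smooth. Primes now denote derivatives. The curve $\gamma =H\nu +H^{\prime }\nu ^{\prime }$ parametrizes $\partial C$, and its radius of curvature is $\rho =H+H^{\prime \prime }\geq 0$. The parallel curves $\gamma _{s}=\gamma -s\nu $ satisfy $\gamma _{s}^{\prime }=(\rho -s)\nu ^{\prime }$. If $P_{0}$ is the alternating Steiner polynomial of $M$, then
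\begin{equation}
-P_{0}^{\prime }(s)=\omega \int_{0}^{\pi /2}\psi (\gamma _{s})\,(\rho -s)\,d\theta \qquad \text{for all }s\in \R.  \label{formalarea}
\end{equation}
Indeed, both sides are polynomials in $s$, and for $s<0$ both equal the surface area of $M+|s|B$.

We call $C$ \textit{admissible} if it has the following two properties.

\begin{enumerate}
\item The function $\rho $ is positive on $[0,\pi /2]$, except at $\theta _{0}=0$ and $\theta _{1}=\pi /4$.

\item There is a number $0<\varphi _{0}<\pi /8$ such that, for $j=0,1$, we have $\gamma (\theta _{j})=\nu (\theta _{j})$ and
\begin{equation}
\rho (\theta _{j}+\varphi )=\tau _{j}(\varphi )+\tau _{j}^{\prime }(\varphi )\tan \varphi \qquad \text{for }|\varphi |\leq \varphi _{0}.  \label{germ}
\end{equation}
Here $\tau _{j}$ is smooth and even, $\tau _{j}(0)=0$, and $\tau _{j}^{\prime }>0$ on $(0,\varphi _{0}]$.
\end{enumerate}

Suppose that $C$ is admissible. Fix $j$, write $\tau =\tau _{j}$, and let $X$ and $Y$ be the components of $\gamma _{s}(\theta _{j}+\varphi )$ in the frame $\nu (\theta _{j}),\nu ^{\prime }(\theta _{j})$. They satisfy
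\begin{equation}
X^{\prime }=-(\rho -s)\sin \varphi ,\qquad Y^{\prime }=(\rho -s)\cos \varphi ,  \label{XYprime}
\end{equation}
with $(X,Y)=(1-s,0)$ at $\varphi =0$. Using (\ref{germ}), we find that
\begin{equation}
X=z+(\tau -s)\cos \varphi ,\qquad Y=(\tau -s)\sin \varphi ,\qquad z(\varphi )=1-\int_{0}^{\varphi }\frac{\tau ^{\prime }(\beta )}{\cos \beta }\,d\beta .  \label{XY}
\end{equation}
Thus $\tau (\varphi )$ is the distance along the inner normal from $\gamma (\theta _{j}+\varphi )$ to the line $\R\nu (\theta _{j})$.

Choose $\varepsilon >0$ smaller than the inradius of $C$, than $\tau _{0}(\varphi _{0})$ and $\tau _{1}(\varphi _{0})$, and than the minimum of $\rho $ on the part of $[0,\pi /2]$ at distance at least $\varphi _{0}$ from $\theta _{0}$ and $\theta _{1}$. For $0<s\leq \varepsilon $, define $\alpha _{j}\in (0,\varphi _{0})$ by $\tau _{j}(\alpha _{j})=s$. Let $I_{s}\subset \R/2\pi \mathbb{Z}$ be the union of the intervals $|\theta -\theta _{j}|<\alpha _{j}$ and their reflections in the axes.

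\begin{lemma}
\label{profile} For $0<s\leq \varepsilon $, the boundary of $C\sim sB^{2}$ is traced by $\gamma _{s}(\theta )$ for $\theta \notin I_{s}$, with arc length element $(\rho -s)\,d\theta $.
\end{lemma}

\begin{proof}
By (\ref{XY}), $\gamma _{s}$ takes the same value $b$ at the two endpoints of any component of $I_{s}$. Define $g=\langle b,\nu \rangle $ on that component, and define $g=H-s$ outside $I_{s}$. Since $H-s=\langle \gamma _{s},\nu \rangle $ and $H^{\prime }=\langle \gamma _{s},\nu ^{\prime }\rangle $, the function $g$ is $C^{1}$ and piecewise smooth. On $I_{s}$ we have $g+g^{\prime \prime }=0$. Outside $I_{s}$ we have $g+g^{\prime \prime }=\rho -s$, which is nonnegative by (\ref{germ}) and the choice of $\varepsilon $. Hence $g$ is the support function of a convex body $C_{s}$ whose boundary is as described.

On the component of $I_{s}$ centered at $\theta _{j}$, equation (\ref{XYprime}) gives
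\begin{equation*}
\frac{d}{d\varphi }\,\frac{H-s-g}{\cos \varphi }=\frac{d}{d\varphi }\left( X-z(\alpha _{j})+Y\tan \varphi \right) =\frac{Y}{\cos ^{2}\varphi }.
\end{equation*}
The right side is positive for $-\alpha _{j}<\varphi <0$ and negative for $0<\varphi <\alpha _{j}$, and $H-s-g$ vanishes at the endpoints. Therefore $g\leq H-s$ everywhere, and $C_{s}\subset C\sim sB^{2}$. Conversely, a point $x\in C\sim sB^{2}$ satisfies $\langle x,\nu \rangle \leq g$ outside $I_{s}$. On a component of $I_{s}$, the vector $\nu $ is a positive combination of its values at the endpoints, and $g$ is linear in $\nu $. The inequality thus holds there as well, so $x\in C_{s}$.
\end{proof}

The coarea formula for the distance to $\partial M$ shows that $V(M)-V(M\sim sB)$ is the integral of the surface area of $M\sim \sigma B$ over $0\leq \sigma \leq s$. By Lemma~\ref{profile}, this area is obtained from the right side of (\ref{formalarea}) by deleting $I_{\sigma }$ from the domain of integration. We arrive at the following formula.

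\begin{proposition}
\label{orbitdefect} If $C$ is admissible, then for $0\leq s\leq \varepsilon $ the volume defect of $M=p^{-1}(C)$ is
\begin{equation*}
D_{0}(s)=\omega \int_{0}^{s}\left( J_{0}(\sigma )+J_{1}(\sigma )\right) d\sigma ,
\end{equation*}
where
\begin{equation*}
J_{0}(s)=\int_{0}^{\alpha _{0}}\psi (\gamma _{s})(\rho -s)\,d\theta ,\qquad J_{1}(s)=\int_{\pi /4-\alpha _{1}}^{\pi /4+\alpha _{1}}\psi (\gamma _{s})(\rho -s)\,d\theta .
\end{equation*}
For small $s$, the function $J_{j}$ depends only on the germ of $\tau _{j}$ at $0$.
\end{proposition}

The term $J_{0}$ belongs to a singular orbit of $G$, along which $M\sim sB$ has two-dimensional cones of revolution as transverse boundary sections. The term $J_{1}$ belongs to a principal orbit, along which $M\sim sB$ has a ridge.

\subsection{Smooth Bodies of Positive Curvature}

\label{smooth}We will prescribe $\tau _{1}$ and then solve the equation $J_{0}+J_{1}=0$ for $\tau _{0}$. Let $\tau _{1}(\varphi )=\sin ^{2}\varphi $. Near $\theta _{1}$ we then have $\rho =3\sin ^{2}\varphi $ and $z=2\cos \varphi -1$. The substitution $\sin \varphi =\sqrt{s}\,v$ gives
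\begin{equation*}
J_{1}(s)=s^{3/2}\int_{-1}^{1}\psi \left( \frac{X-Y}{\sqrt{2}},\frac{X+Y}{\sqrt{2}}\right) \frac{3v^{2}-1}{\sqrt{1-sv^{2}}}\,dv,
\end{equation*}
where
\begin{equation*}
X=\left( 2+s(v^{2}-1)\right) \sqrt{1-sv^{2}}-1=1-s+O(s^{2}),\qquad Y=s^{3/2}(v^{3}-v).
\end{equation*}
Thus $J_{1}$ is a convergent power series in $\sqrt{s}$. The factor $\psi $ in the integrand equals $\psi _{0}(1-s)^{k+1}+O(s^{3/2})$, where $\psi _{0}=2^{-(k+1)/2}$, and
\begin{equation*}
\int_{-1}^{1}\frac{3v^{2}-1}{\sqrt{1-sv^{2}}}\,dv=\frac{4}{15}s+O(s^{2}).
\end{equation*}
Consequently $J_{1}(s)=\frac{4}{15}\psi _{0}s^{5/2}+O(s^{3})$. In particular, $J_{1}(0)=J_{1}^{\prime }(0)=0$, and for small $\zeta \geq 0$,
\begin{equation}
J_{1}^{\prime \prime }(\zeta ^{4})=\zeta ^{2}m(\zeta ),\qquad m(0)=\psi _{0}>0,  \label{J1}
\end{equation}
where $m$ is holomorphic near $0$ and has real Taylor coefficients.

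We turn to $J_{0}$. Near $\theta _{0}$ we have $\psi (\gamma _{s})=X^{k}Y$, and $Y(\rho -s)=-(\tau -s)X^{\prime }$ by (\ref{XYprime}) and (\ref{XY}). We use $\tau =\tau _{0}(\varphi )$ as the variable of integration and write $c(\tau )=\cos \varphi $, so that
\begin{equation}
z(\tau )=1-\int_{0}^{\tau }\frac{d\sigma }{c(\sigma )},\qquad X(\tau ,s)=z(\tau )+(\tau -s)\,c(\tau ).  \label{zX}
\end{equation}
Integration by parts gives
\begin{equation*}
J_{0}(s)=\frac{1}{k+1}\left( \int_{0}^{s}X(\tau ,s)^{k+1}\,d\tau -s(1-s)^{k+1}\right) .
\end{equation*}
The function $c$ is continuous, $X(s,s)=z(s)$, and $\partial X/\partial s=-c(\tau )$. We may therefore differentiate twice. We find that $J_{0}(0)=J_{0}^{\prime }(0)=0$ and that
\begin{eqnarray}
J_{0}^{\prime \prime }(s) &=&-z(s)^{k}\left( c(s)+\frac{1}{c(s)}\right) +2(1-s)^{k}  \notag \\
&&+\,k\int_{0}^{s}\left( c(\tau )^{2}X(\tau ,s)^{k-1}-(1-s)^{k-1}\right) d\tau  \notag \\
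&=&-z(s)^{k}\,\frac{(1-c(s))^{2}}{c(s)}+\int_{0}^{s}N(\tau ,s)\,d\tau .  \label{J0}
\end{eqnarray}
Here $N=0$ if $k=0$, and otherwise
\begin{equation*}
N(\tau ,s)=k\left( \frac{2z(\tau )^{k-1}}{c(\tau )}-2(1-\tau )^{k-1}+c(\tau )^{2}X(\tau ,s)^{k-1}-(1-s)^{k-1}\right) .
\end{equation*}
Hence $J_{0}+J_{1}$ vanishes for small $s\geq 0$ provided that
\begin{equation}
(1-c(s))^{2}=c(s)\,z(s)^{-k}\left( J_{1}^{\prime \prime }(s)+\int_{0}^{s}N(\tau ,s)\,d\tau \right) .  \label{volterra}
\end{equation}
This is an equation for $c$ alone, since $z$ and $N$ are determined by $c$ through (\ref{zX}). It is degenerate at $s=0$, and the smoothness of the resulting body depends on the form of the solution there.

\begin{lemma}
\label{solve} There is a function $w$, holomorphic near $0$ and real on the real axis, such that $w(0)=0$, $w^{\prime }(0)>0$, and $c(s)=1-w(s^{1/4})$ satisfies (\ref{volterra}) for small $s\geq 0$.
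\end{lemma}

\begin{proof}
For small $\delta >0$, let $\mathcal{W}$ be the set of holomorphic functions $w$ on $|\zeta |<\delta $ that are real on the real axis and satisfy $|w|\leq 1/2$. It is complete in the supremum metric. For $w\in \mathcal{W}$, put
\begin{equation*}
Z_{w}(\zeta )=1-\zeta ^{4}\int_{0}^{1}\frac{4\lambda ^{3}\,d\lambda }{1-w(\lambda \zeta )}.
\end{equation*}
For $0\leq \lambda \leq 1$, let $N_{w}(\lambda ,\zeta )$ be the result of substituting
\begin{equation*}
s=\zeta ^{4},\qquad \tau =\lambda ^{4}\zeta ^{4},\qquad c(\tau )=1-w(\lambda \zeta ),\qquad z(\tau )=Z_{w}(\lambda \zeta )
\end{equation*}
in the formulas for $X$ and $N$. This is a fixed polynomial in $\lambda $, $\zeta $, $Z_{w}(\lambda \zeta )$, and $(1-w(\lambda \zeta ))^{\pm 1}$. Thus $Z_{w}$ and $N_{w}$ are bounded and depend Lipschitz continuously on $w$, with constants independent of $\delta \leq 1$. Define
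\begin{equation*}
\Phi _{w}(\zeta )=(1-w(\zeta ))^{1/2}\,Z_{w}(\zeta )^{-k/2}\left( m(\zeta )+\zeta ^{2}\int_{0}^{1}4\lambda ^{3}N_{w}(\lambda ,\zeta )\,d\lambda \right) ^{1/2}.
\end{equation*}
For small $\delta $ we have $|Z_{w}-1|\leq 1/2$, and the last radicand lies within $\psi _{0}/2$ of $\psi _{0}$. We may therefore use principal branches. There is then a constant $\Lambda $, independent of small $\delta $, such that
\begin{equation*}
\Vert \Phi _{w}\Vert _{\infty }\leq \Lambda ,\qquad \Vert \Phi _{w}-\Phi _{\widetilde{w}}\Vert _{\infty }\leq \Lambda \Vert w-\widetilde{w}\Vert _{\infty }.
\end{equation*}
If $\delta \Lambda \leq 1/2$, the map $w\mapsto \zeta \,\Phi _{w}$ is a contraction of $\mathcal{W}$. Its fixed point satisfies $w(0)=0$ and $w^{\prime }(0)=\sqrt{\psi _{0}}$. Squaring the equation $w=\zeta \,\Phi _{w}$ and using (\ref{J1}), we obtain (\ref{volterra}) with $s=\zeta ^{4}$.
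\end{proof}

The function $w$ is invertible near $0$, and we set
\begin{equation*}
\tau _{0}(\varphi )=\left( w^{-1}(1-\cos \varphi )\right) ^{4}.
\end{equation*}
This germ is real analytic and even, it vanishes at $0$, and its derivative is positive for small $\varphi >0$. Its associated function $c$ is the one in Lemma~\ref{solve}.

We must still find an admissible $C$ with these germs. We seek a smooth function $\rho $ on $[0,\pi /2]$ that is given by (\ref{germ}) near $\theta _{0}$ and $\theta _{1}$, is positive except at those two points, is constant near $\pi /2$, and satisfies
\begin{equation}
\int_{0}^{\pi /4}\rho \,\nu ^{\prime }\,d\theta =\nu (\pi /4)-\nu (0),\qquad \int_{\pi /4}^{\pi /2}\rho \,\sin \theta \,d\theta =\frac{1}{\sqrt{2}}.  \label{closing}
\end{equation}
Fix nonzero, nonnegative smooth functions $b_{1},b_{2},b_{3}$ with compact supports in $(0,\pi /8)$, $(\pi /8,\pi /4)$, and $(\pi /4,\pi /2)$, respectively. The vector $\nu (\pi /4)-\nu (0)$ is a positive multiple of $\nu ^{\prime }(\pi /8)$, so it lies in the open cone spanned by $\int b_{1}\nu ^{\prime }\,d\theta $ and $\int b_{2}\nu ^{\prime }\,d\theta $. Since the prescribed germs vanish at $\theta _{0}$ and $\theta _{1}$, there are functions of arbitrarily small supremum that meet all the requirements except (\ref{closing}). Adding suitable positive multiples of $b_{1},b_{2},b_{3}$ to such a function gives the desired $\rho $.

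Extend $\rho $ to a smooth, even, $\pi $-periodic function, and let $\gamma (\theta )=\nu (0)+\int_{0}^{\theta }\rho \,\nu ^{\prime }$. By (\ref{closing}), $\gamma (\pi /4)=\nu (\pi /4)$, and $\gamma (\pi /2)$ lies on the $y$-axis. Hence $\gamma $ is a closed convex curve, symmetric in both axes, and it bounds an admissible body $C$. After decreasing $\varepsilon $, Proposition~\ref{orbitdefect} shows that the volume defect of $M=p^{-1}(C)$ vanishes on $[0,\varepsilon ]$. On the other hand, $\varepsilon B$ is not a summand of $M$. Otherwise, by projection, $H-\varepsilon $ would be the support function of a planar convex body, contradicting $\rho (0)=0$.

Because $H$ is smooth and is even about $0$ and $\pi /2$, it is a smooth function of $\sin ^{2}\theta $ (see \cite{Wh}). On the unit sphere $\sin ^{2}\theta =|\eta |^{2}$, so $h_{M}$ is smooth there. Finally, for $0<\lambda <1/\varepsilon $, let
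\begin{equation*}
K=\lambda M+(1-\lambda \varepsilon )B.
\end{equation*}
The support function of $K$ on $S^{n-1}$ is $1+\lambda (h_{M}-\varepsilon )$, and its principal radii of curvature are at least $1-\lambda \varepsilon >0$. Thus $\partial K$ is a smooth hypersurface of positive curvature \cite[Section 2.5]{Sch}.

Given $0\leq t\leq 1$, put $s=\varepsilon -(1-t)/\lambda \leq \varepsilon $. Then $h_{K}-t\,h_{B}=\lambda (h_{M}-s\,h_{B})$. If $s\leq 0$, then $tB$ is a summand of $K$, and the defect of $K$ at $t$ is zero. If $s>0$, then $K\sim tB=\lambda (M\sim sB)$ by (\ref{member}), and the volume defect of $K$ at $t$ is $\lambda ^{n}$ times that of $M$ at $s$, which is again zero. Taking $t=1$, we also see that $B$ is not a summand of $K$. This completes the proof of the following theorem.

\begin{theorem}
\label{smooththm} For every $n\geq 3$, there is an origin-symmetric convex body $K\subset \R^{n}$, with $C^{\infty }$ boundary of positive curvature and with inradius greater than $1$, such that
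\begin{equation*}
V(K\sim tB)=\sum_{j=0}^{n}\binom{n}{j}W_{j}(K;B)\,(-t)^{j}\qquad \text{for all }0\leq t\leq 1,
\end{equation*}
but $B$ is not a summand of $K$. The support function of $K$ may be chosen arbitrarily close to $1$ in $C^{\infty }(S^{n-1})$.
\end{theorem}

\begin{remark}
The boundary of $K$ is real analytic near the points where the unit ball fails to roll, but the construction uses cutoff functions elsewhere. We do not know whether there is a counterexample for $E=B$ whose entire boundary is real analytic.
\end{remark}

\section{Examples}

\label{examples}We now make Theorem~\ref{main} explicit for two gauge bodies in $\R^{3}$. In the first case, both sides of the volume identity can be computed by elementary means.

\begin{example}
Let $E=[-\frac{1}{2},\frac{1}{2}]^{3}$. In (\ref{body}), take $e=e_{1}$ and $q=-(d+\frac{1}{2})e_{3}$, where $d>0$. Then $K$ is a box with sides $1+\ell $, $1$, $1$, surmounted by a pyramid of height $d$. The function $\phi $ equals $d$ at $e_{3}$ and vanishes at the other five facet normals of $E$. Formulas (\ref{a0}) and (\ref{a1}) give $a_{0}=d/3$ and $a_{1}=\ell d/6$, so the defect vanishes when $\ell =2$.

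We confirm this directly. For $\ell =2$, the body $K+tE$ consists of a box and a roof with rectangular horizontal sections, and
\begin{equation*}
V(K+tE)=(3+t)(1+t)^{2}+d\int_{0}^{1}(3x+t)(x+t)\,dx=(1+t)^{2}(3+d+t).
\end{equation*}
The body $K\sim tE$ is a box with sides $3-t$, $1-t$, $1-t$, under a hipped roof of height $(1-t)d$ whose ridge has length $2t$. Therefore,
\begin{eqnarray*}
V(K\sim tE) &=&(3-t)(1-t)^{2}+\frac{(1-t)^{2}d}{6}\left( 2(3-t)+2t\right) \\
&=&(1-t)^{2}(3+d-t),
\end{eqnarray*}
which is the Steiner polynomial evaluated at $-t$. No positive multiple of $E$ is a summand of $K$, because the top face of $K$ is a single point.
\end{example}

For the Euclidean ball, the critical length is given by a transcendental equation.

\begin{example}
Let $E=B$, $e=e_{1}$, and $q=-d\,e_{3}$, where $d>1$. Then $K$ is the convex hull of the origin and the unit balls centered at $(\pm \ell /2,0,-d)$. By (\ref{a0}) and (\ref{a1}), the condition $a_{0}=a_{1}$ reads
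\begin{equation*}
\int_{S^{2}}\left( d\,u_{3}-\tfrac{\ell }{2}|u_{1}|-1\right) _{+}du=\ell \left( \sqrt{d^{2}-1}-\arccos \frac{1}{d}\right) .
\end{equation*}
For the unique solution $\ell =\ell (d)$, the volume and the surface area of every inner parallel body of $K$ are given by the alternating Steiner formulas, although $K$ has a vertex. After division by $d$, the left side is at most $\pi $, and the coefficient of $\ell $ on the right tends to $1$ as $d\rightarrow \infty $. Thus $\ell (d)$ remains bounded, and dominated convergence shows that $\ell (d)\rightarrow \pi $.
\end{example}

\section{Gauge Bodies That Are Not Full-Dimensional}

\label{lower}So far $E$ has had interior points. Conjecture~\ref{conj} is meaningful without this assumption, and we now settle the remaining cases. We continue to assume that $K$ has interior points.

If $E$ is a point, there is nothing to prove. Suppose that $E$ is a segment, which we may take to have unit length. Let $K^{\prime }$ be the projection of $K$ along $E$, and let $\lambda (y)$ be the length of the chord of $K$ over $y\in K^{\prime }$. By Fubini's theorem,
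\begin{equation*}
D_{0}(t)=\int_{K^{\prime }}\left( (\lambda -t)_{+}-(\lambda -t)\right) dy=\int_{K^{\prime }}(t-\lambda )_{+}\,dy.
\end{equation*}
If $D_{0}(1)=0$, then $\lambda \geq 1$ on the interior of $K^{\prime }$, where $\lambda $ is continuous. The closed set $(K\sim E)+E$ then contains the interior of $K$, and so it equals $K$. Thus the conjecture holds for segments.

Next, suppose that $E\subset \R^{2}\subset \R^{3}$ is two-dimensional, with area $a$ and with width $b$ in the direction $e_{2}$. Let $L=[0,\ell e_{1}]$, and consider the cone
\begin{equation*}
K=\{(y,x)\in \R^{2}\times \lbrack 0,1]\,|\,y\in x(E+L)\}.
\end{equation*}
It contains a translate of $E$, but $E$ is not a summand, because the bottom face of $K$ is a point. The section of $K+tE$ at height $x$ is $(x+t)E+xL$, which has area $(x+t)^{2}a+(x+t)x\ell b$. For $0\leq t\leq 1$, the section of $K\sim tE$ at height $x\geq t$ is $(x-t)E+xL$. For $x<t$ the section is empty, as one sees by comparing widths in the direction $e_{2}$. Hence
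\begin{equation*}
D_{0}(t)=-\int_{0}^{t}\left( (x-t)^{2}a+(x-t)x\ell b\right) dx=\frac{t^{3}}{6}(\ell b-2a),
\end{equation*}
and the choice $\ell =2a/b$ gives a counterexample.

Finally, let $n\geq 3$ and $\dim E\geq 2$. We may assume that $E\subset \R^{m}\subset \R^{n}$, where $m=\max (3,\dim E)$. Theorem~\ref{main} or the preceding paragraph provides a counterexample $K\subset \R^{m}$. Taking the product with $[0,1]^{n-m}$ commutes with forming inner and outer parallel bodies relative to $E$, and it preserves volumes. Therefore $K\times \lbrack 0,1]^{n-m}$ is a counterexample in $\R^{n}$. Combining these observations with Matheron's theorem for $n=2$ \cite{Ma}, we obtain the complete answer.

\begin{theorem}
\label{classification} Let $E$ be a nonempty compact convex subset of $\R^{n}$. Conjecture~\ref{conj} holds for $E$ and for all convex bodies $K\subset \R^{n}$ with interior points if and only if $n\leq 2$ or $\dim E\leq 1$.
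\end{theorem}

\end{document}
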